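\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\epsilon}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lmod}[1]{#1\text{-mod}}
\newcommand{\qgr}[1]{#1\text{-qgr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
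\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Quantized Kleinian resolutions]{A short proof of Boyarchenko's
theorem on\\ quantized resolutions of Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Boyarchenko showed that every regular noncommutative deformation
$\cO^\la$ of a Kleinian singularity is Morita equivalent to a filtered
$\bZ$-algebra that quantizes the minimal resolution. We give a short
algebraic proof. The product of two opposite shift bimodules is an
ideal whose codimension is bounded independently of the parameter. Deep
in the dominant chamber there are no modules of small dimension, so
this ideal is the whole algebra. The argument uses no sheaves, no
cohomology and no homological ring theory. It also shows that every
component of the $\bZ$-algebra is invertible, and that one shift of
$\la$ works for all choices of the stability parameter.
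\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{}
Fix a finite subgroup $\Gamma$ of $SL_2(\bC)$. Its McKay quiver $Q$ is
an orientation of an extended Dynkin diagram, with vertex set $I$ and
extending vertex $0$. Adjoining a reverse arrow $a^*$ to each arrow
$a:t(a)\to h(a)$ gives the double $\Qb$. In the path algebra $\bC\Qb$
we write $e_i$ for the trivial paths, so that $a=e_{h(a)}ae_{t(a)}$.
To $\la\in\bC^I$, Crawley-Boevey and Holland \cite{CBH} attach the
algebras
\[
\Pi^\la=\bC\Qb\Big/\Bigl(\sum_{a\in Q}[a,a^*]-\sum_{i\in I}\la_ie_i\Bigr),
\qquad \cO^\la=e_0\Pi^\la e_0 .
\]
Both are filtered by path length, and $\cO^\la$ deforms the coordinate
ring of $\bC^2/\Gamma$.

\subsection{}
The Tits form $q(\be)=\sum_i\be_i^2-\sum_{a\in Q}\be_{t(a)}\be_{h(a)}$
on $\bZ^I$ is positive semidefinite. Its radical is $\bZ\de$, where
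$\de_0=1$. A \emph{root} is a nonzero $\al\in\bZ^I$ with $q(\al)\le1$,
and it is called \emph{Dynkin} if $\al_0=0$. The coordinates of a
Dynkin root are all $\ge0$ or all $\le0$. Put
\[
E=\{\la\in\bC^I\mid\la\cdot\de=1\},\qquad
\La=\{\xi\in\bZ^I\mid\xi\cdot\de=0\}.
\]
We call $\la\in E$ \emph{regular} if $\la\cdot\al\ne0$ for all Dynkin
roots $\al$. If $(\eps_i)$ is the standard basis of $\bZ^I$, the
fundamental weights $\omega_i=\eps_i-\de_i\eps_0$ ($i\ne0$) form a
basis of $\La$. The set $\La_{++}$ consists of those $\xi\in\La$ with
$\xi_i>0$ for all $i\ne0$.

\subsection{}
The group $G=\bigl(\prod_iGL(\de_i)\bigr)/\bC^\times$, with Lie algebra
$\fg$, acts on the representation space
$\Rep(\Qb,\de)=T^*\Rep(Q,\de)$ with moment map
$\mu(x)=\sum_a[x_a,x_{a^*}]$. Determinants identify $\La$ with the
character group of $G$, and traces identify $\La\otimes\bC$ with the
space of characters of $\fg$. For a $G$-module $V$ and $\ze\in\La$, let
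$V_\ze$ be the space of semi-invariants of weight $\ze$. Let $T$ be the
coordinate ring of the scheme $\mu^{-1}(0)$, graded by polynomial
degree, and let $R=T^G$. For $\chi\in\La_{++}$ put
\[
S=\bigoplus_{n\ge0}S_n,\qquad S_n=T_{n\chi}.
\]
By Cassens and Slodowy \cite{CS}, $\Proj S\to\Spec R$ is the minimal
resolution of $\bC^2/\Gamma$. This explains the interest of what
follows, but it is not used in the proof.

\subsection{}\label{ss:properties}
For regular $\la\in E$ and $\chi\in\La_{++}$, Boyarchenko \cite{Bo}
builds a filtered lower-triangular $\bZ$-algebra $B^\la(\chi)$ out of
shift bimodules between the algebras $\cO^{\la+\xi+n\chi}$, $n\ge0$.
His main theorem \cite[Theorem 5.2]{Bo} says that, for a suitable
$\xi\in\La_{++}$,
\begin{enumerate}[(1)]
\item there is a natural equivalence
$\lmod{\cO^\la}\simeq\qgr{B^\la(\chi)}$, compatible with filtrations;
\item $\gr B^\la(\chi)$ is naturally isomorphic to the $\bZ$-algebra
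$\widehat S$ with components $\widehat S_{ij}=S_{i-j}$.
\end{enumerate}
We prove this, in a slightly stronger form, as Theorem \ref{t:main}.

\subsection{}
The difficulty is to show that a shift bimodule $P_\ze$ is invertible.
In \cite{Bo} this is done by computing its endomorphisms and proving
that it is projective. That route passes through Serre vanishing on the
resolution, torsion-free sheaves on a normal surface, filtered
$\operatorname{Ext}$ groups, Cohen--Macaulay modules and uniform
modules. It gives invertibility only far from the diagonal, so the
theory of Morita $\bZ$-algebras has to be extended as well.

Here we simply multiply $P_\ze$ by the opposite bimodule $P_{-\ze}$.
The symbols of the resulting ideal contain $T_{-\ze}T_\ze$, an ideal of
$R$ that has finite codimension and does not depend on the parameter.
So the quotient by $P_{-\ze}P_\ze$ is a module of bounded dimension,
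and for sufficiently dominant parameters it must vanish. Both the
finiteness of the codimension and the absence of small modules follow
from one dimension count, Lemma \ref{l:simple}.

No result of \cite{Bo} is used. Besides standard facts, stated where
they are needed, we quote only Holland's description of $\cO^\la$ as a
quantum Hamiltonian reduction (Theorem \ref{t:holland}), on which the
definition of $B^\la(\chi)$ already rests.

\subsection{}
Several ingredients come from earlier work. The idea of killing an
obstruction of bounded dimension by moving the parameter is
Boyarchenko's, who applies it to $\operatorname{Ext}$ groups. So is the
use of the reflection functors of \cite{CBH} to move $\la$
\cite[Propositions 6.2 and 6.4]{Bo}. The $\bZ$-algebra framework is that
of Gordon and Stafford \cite{GS}, and Musson \cite{Mu} treats cyclic
$\Gamma$ by explicit calculation.

The Morita context formed by two opposite shift bimodules is a standard
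tool in localization theory; see Stadnik \cite[\S4.1]{St} and Losev
\cite[\S2.3]{Lo2}. Braden, Proudfoot and Webster \cite[\S5]{BPW} prove
the Morita property after a large shift for all conical symplectic
resolutions, working with sheaves of quantized functions and their
cohomology. Ginzburg \cite{Gi} constructs analogous resolutions of
Slodowy slices by means of $\cD$-modules and translation functors, and
Losev \cite{Lo1} identifies the quantized subregular slices with the
algebras $\cO^\la$. These theories are much more general than the
present note. The step that we have not found in the literature is the
direct bound on the ideals of the Morita context (Propositions
\ref{p:codim} and \ref{p:key}), which makes them unnecessary here.

\subsection{}\label{ss:conventions}
Finally, we fix terminology. The category of finitely generated left
$A$-modules is $\lmod{A}$. A \emph{$\bZ$-algebra} is a $\bC$-algebra
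$B=\bigoplus_{i,j\ge0}B_{ij}$ whose components multiply like matrix
entries, with local units $1_i\in B_{ii}$. It is
\emph{lower-triangular} if $B_{ij}=0$ for $i<j$. A graded $B$-module is
a module $N=\bigoplus_{n\ge0}N_n$ with $N_n=1_nN$. The category
$\qgr{B}$ is the quotient of the category of finitely generated graded
modules by the bounded ones, those with $N_n=0$ for $n\gg0$.

Filtrations are increasing, exhaustive and bounded below (on each
component, in the graded case). A filtration on a module is \emph{good}
if the associated graded module is finitely generated. Tensor products
carry the tensor product filtration, so that
\begin{equation}\label{e:tensor}
\gr K\otimes_{\gr A}\gr M\longrightarrow\gr(K\otimes_AM)
\quad\text{is surjective.}
\end{equation}
Compatibility with filtrations is left informal in \cite{Bo}. We take
it to mean that the equivalence and its quasi-inverse are given by
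tensoring with filtered bimodules, and that both carry good filtrations
to good filtrations.

For filtered algebras we write $A\approx A'$ if there are mutually
inverse bimodules between them, each with a filtration that is good on
both sides. By \eqref{e:tensor}, the relation $\approx$ is transitive,
and the resulting Morita equivalences are compatible with filtrations.

\section{A study of simple modules}\label{s:simple}

\subsection{}
The next lemma is a small part of the known theory of simple
$\Pi^\nu$-modules \cite{CBH,CB}. It has a direct proof.

\begin{lem}\label{l:simple}
Let $\nu\in\bC^I$, and let $M$ be a finite dimensional simple
$\Pi^\nu$-module with dimension vector $\be$. Then $\nu\cdot\be=0$ and
$q(\be)\le1$. If $\nu=0$ and $q(\be)=1$, then all arrows act on $M$ by
zero.
\end{lem}

\begin{proof}
View $M$ as a point $x$ of the symplectic vector space
$V=\Rep(\Qb,\be)$. The group $H=\prod_iGL(\be_i)$ acts on $V$ with
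moment map $\mu_\be(x)=\sum_a[x_a,x_{a^*}]$, and $\mu_\be(x)=\nu$.
Taking the trace gives $\nu\cdot\be=0$.

Let $L\subseteq V$ be the tangent space at $x$ to the orbit $Hx$. By
Schur's lemma, $\dim L=\sum_i\be_i^2-1$. As for any moment map, the
differential $\mu_\be'(x)$ has kernel $L^\perp$. Since $\mu_\be$ is
constant on $Hx$, we have $L\subseteq L^\perp$, and therefore
\[
0\le\dim V-2\dim L=2\bigl(1-q(\be)\bigr).
\]

Suppose that $q(\be)=1$ and $\nu=0$. Then $L=L^\perp$, and Euler's
identity gives $\mu_\be'(x)x=2\mu_\be(x)=0$, so $x\in L$. This means
that some $y\in\operatorname{Lie}H$ satisfies $[y,x_b]=x_b$ for all
arrows $b$ of $\Qb$. An eigenvector of $y$ in $M$ whose eigenvalue has
maximal real part is then killed by every arrow. The common kernel of
the arrows is thus a nonzero submodule, hence all of $M$.
\end{proof}

\subsection{}\label{ss:classical}
We use two classical facts (see \cite{CBH}). The algebra $\Pi^0$ is left
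and right Noetherian, being Morita equivalent to
$\bC[\bC^2]\rtimes\Gamma$. Its quotient $\Pi^0/\Pi^0e_0\Pi^0$ is finite
dimensional, being the preprojective algebra of a Dynkin quiver. Since
$\gr\Pi^\nu$ is a quotient of $\Pi^0$, it follows for every $\nu$ that
$\gr\Pi^\nu$ is Noetherian and that $\Pi^\nu/\Pi^\nu e_0\Pi^\nu$ is
finite dimensional.

\begin{cor}\label{c:small}
Let $\nu\in E$ and $d\ge0$.
\begin{enumerate}[\rm(a)]
\item If $\nu$ is regular, then $\Pi^\nu e_0\Pi^\nu=\Pi^\nu$.
\item If $\re\nu_i>d$ for all $i\ne0$, then $\nu$ is regular and
$\cO^\nu$ has no nonzero module of dimension $\le d$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Otherwise $\Pi^\nu/\Pi^\nu e_0\Pi^\nu$ has a simple module. By Lemma
\ref{l:simple}, its dimension vector is a Dynkin root orthogonal to
$\nu$.

(b) Every Dynkin root $\al$ satisfies $|\nu\cdot\al|>d$, so $\nu$ is
regular. By (a), $M\mapsto e_0M$ is a Morita equivalence. Hence a simple
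$\cO^\nu$-module of finite dimension $k$ has the form $e_0M$, with $M$
simple and finite dimensional. Write the dimension vector of $M$ as
$k\de+\al$, where $\al_0=0$. Lemma \ref{l:simple} gives
$k+\nu\cdot\al=0$ and $q(\al)\le1$. Thus $\al$ is a Dynkin root, and
$k=|\nu\cdot\al|>d$.
\end{proof}

\subsection{}\label{ss:invariants}
Since $G$ is reductive, $R$ is a finitely generated algebra and each
$T_\ze$ is a finitely generated $R$-module. The maximal ideals of $R$
correspond to the closed $G$-orbits in $\mu^{-1}(0)$, and these are the
orbits of the semisimple $\Pi^0$-modules of dimension vector $\de$
\cite{LP}.

\begin{prop}\label{p:codim}
For every $\ze\in\La$, the ideal $T_{-\ze}T_\ze$ has finite codimension
in $R$.
\end{prop}

\begin{proof}
Let $x\ne0$ be a point of $\mu^{-1}(0)$ with closed orbit. Some arrow
acts nontrivially on some simple summand of $x$. By Lemma
\ref{l:simple}, the dimension vector of that summand satisfies $q=0$,
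so it is a positive multiple of $\de$. Hence $x$ is simple, and its
stabilizer in $G$ is trivial.

Restriction to the closed orbit $Gx\cong G$ is an equivariant
surjection $T\to\bC[G]$. By reductivity it is surjective on
semi-invariants of each weight. Lifting characters of $G$, we obtain
elements of $T_\ze$ and $T_{-\ze}$ that do not vanish at $x$. So the
only maximal ideal that can contain $T_{-\ze}T_\ze$ is the one given by
$x=0$, and the Nullstellensatz finishes the proof.
\end{proof}

For the rest of the paper we put
\begin{equation}\label{e:d}
\begin{split}
d&=\max_{i\ne0}\ \dim R/T_{-\omega_i}T_{\omega_i},\\
E^+&=\{\nu\in E\mid\re\nu_i>d\text{ for all }i\ne0\},
\end{split}
\end{equation}
with $d=0$ if $\Gamma$ is trivial. The number $d$ depends only on
$\Gamma$.

\section{Quantum Hamiltonian reduction}\label{s:holland}

\subsection{}
Let $\cD$ be the algebra of polynomial differential operators on
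$\Rep(Q,\de)$, with the Bernstein filtration, so that
$\gr\cD=\bC[\Rep(\Qb,\de)]$. Differentiating the action of $G$ on
functions gives a map $\iota:\fg\to\cD$. Define $\partial\in\bZ^I$ by
$\partial_i=-\de_i+\sum_{t(a)=i}\de_{h(a)}$. For $\nu\in E$ the vector
$\nu-\partial-\eps_0$ is a character of $\fg$. Let $J^\nu$ be the left
ideal of $\cD$ generated by the elements
\[
\iota(y)-(\nu-\partial-\eps_0)(y),\qquad y\in\fg .
\]

\begin{thm}[Holland]\label{t:holland}
For every $\nu\in E$ there is a natural isomorphism of filtered
algebras $\cO^\nu\cong(\cD/J^\nu)^G$, and the natural surjection
$T\to\gr(\cD/J^\nu)$ is an isomorphism.
\end{thm}

The first assertion is \cite[Corollary 4.7]{Ho}. The second is
\cite[Proposition 2.4]{Ho}, which applies because $\mu$ is flat
\cite[Lemma 8.3]{CBH}. These are also the starting point of
\cite[\S3]{Bo}.

\subsection{}
The \emph{shift bimodules} are the filtered spaces
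\[
P^\nu_\ze=(\cD/J^\nu)_\ze=\cD_\ze/(J^\nu)_\ze
\qquad(\nu\in E,\ \ze\in\La).
\]
We identify $P^\nu_0$ with $\cO^\nu$. If $p\in\cD_\ze$, then
$[\iota(y),p]=\ze(y)p$, so $J^{\nu+\ze}p\subseteq J^\nu$. Multiplication
in $\cD$ therefore induces associative, filtered products
\begin{equation}\label{e:product}
P^{\nu+\ze}_\eta\times P^\nu_\ze\longrightarrow P^\nu_{\ze+\eta}
\qquad(\ze,\eta\in\La).
\end{equation}
In particular, $P^\nu_\ze$ is an $(\cO^{\nu+\ze},\cO^\nu)$-bimodule.
Taking semi-invariants is exact, so Theorem \ref{t:holland} gives
\begin{equation}\label{e:gr}
\gr P^\nu_\ze=T_\ze .
\end{equation}
Under this identification \eqref{e:product} induces the multiplication
of $T$, since both come from the multiplication of $\gr\cD$. By
\S\ref{ss:invariants}, the filtration on $P^\nu_\ze$ is good on both
sides, and $\cO^\nu$ is Noetherian.

\section{$\bZ$-algebras with invertible components}\label{s:morita}

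\subsection{}
We need only the following form of \cite[Lemma 5.5]{GS}, which reduces
to the identity $\Proj A[z]=\Spec A$.

\begin{prop}\label{p:zalg}
Let $C$ be a $\bZ$-algebra such that $1_i\in C_{ij}C_{ji}$ for all
$i,j\ge0$, and such that $A=C_{00}$ is left Noetherian. Let
$B=\bigoplus_{i\ge j}C_{ij}$.
\begin{enumerate}[\rm(a)]
\item All multiplication maps $C_{ij}\otimes_{C_{jj}}C_{jk}\to C_{ik}$
are bijective. In particular, $C_{ij}$ and $C_{ji}$ are mutually
inverse bimodules.
\item The functor $\Phi(M)=\bigoplus_{n\ge0}C_{n0}\otimes_AM$ is an
equivalence $\lmod{A}\to\qgr{B}$. A quasi-inverse is given by
$\Theta(N)=C_{0n}\otimes_{C_{nn}}N_n$ for $n\gg0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $1_i=\sum_su_sv_s$ with $u_s\in C_{ij}$ and $v_s\in C_{ji}$.
Then $c\mapsto\sum_su_s\otimes v_sc$ is inverse to multiplication.

(b) By (a), $C_{ij}=C_{i,i-1}\otimes\dots\otimes C_{j+1,j}$ for $i>j$.
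So a graded $B$-module is just a family of $C_{nn}$-modules $N_n$ with
module maps $C_{n+1,n}\otimes_{C_{nn}}N_n\to N_{n+1}$. Put
$N'_n=C_{0n}\otimes_{C_{nn}}N_n$. By (a) again, these data are
equivalent to a sequence of $A$-modules
\[
N'_0\longrightarrow N'_1\longrightarrow N'_2\longrightarrow\cdots,
\]
that is, to a nonnegatively graded module $N'$ over the left Noetherian
ring $A[z]$. This equivalence preserves boundedness, and it preserves
finite generation because it identifies the lattices of graded
submodules. It takes $\Phi(M)$ to the constant sequence $M[z]$.

If $N'$ is finitely generated, its terms are Noetherian $A$-modules and
its maps are eventually surjective, hence eventually bijective. The
functor $\Theta(N)=\varinjlim N'_n$ is therefore given by the stated
formula. It is exact and kills bounded modules, so it is defined on
$\qgr{B}$. Clearly $\Theta\Phi(M)=M$. The natural map
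$N'\to\Theta(N)[z]$ is bijective in large degrees, so
$N\cong\Phi\Theta(N)$ in $\qgr{B}$.
\end{proof}

\section{The quantized resolution}\label{s:statement}

\subsection{}
For $\nu\in E$ and $\chi\in\La_{++}$, the products \eqref{e:product}
define a filtered $\bZ$-algebra $C(\nu,\chi)$ with components
\[
C(\nu,\chi)_{ij}=P^{\nu+j\chi}_{(i-j)\chi}\qquad(i,j\ge0).
\]
Its lower-triangular part is the algebra $B(\nu,\chi)$ of
\cite[\S5]{Bo}.

\begin{thm}\label{t:main}
Let $\la\in E$ be regular, and let $\xi\in\La_{++}$ be any weight with
$\la+\xi\in E^+$. Then, for every $\chi\in\La_{++}$, the filtered
$\bZ$-algebra $B=B^\la(\chi):=B(\la+\xi,\chi)$ has properties
{\rm(1)} and {\rm(2)} of \S\ref{ss:properties}. Moreover, for all
$i\ge j\ge k\ge0$ the bimodule $B_{ij}$ is invertible and the
multiplication map $B_{ij}\otimes_{B_{jj}}B_{jk}\to B_{ik}$ is
bijective.
\end{thm}

\subsection{}
Such weights exist: take $\xi=m\sum_{i\ne0}\omega_i$ with $m$ large.
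So Theorem \ref{t:main} contains \cite[Theorem 5.2]{Bo}. It adds that
$\xi$ can be chosen independently of $\chi$, and that no lower bound on
$i-j$ or $j-k$ is needed.

\begin{rem}
We do not claim that the bound \eqref{e:d} is optimal. In particular,
we do not address the separate conjecture of \cite[Remark 6.10]{Bo}
that $\xi=0$ suffices for dominant $\la$.
\end{rem}

\section{Proof of the main theorem}\label{s:proof}

\subsection{}
We begin with the main step. For $\nu,\nu'\in E$ with
$\nu'-\nu\in\La$, write $P(\nu',\nu)=P^\nu_{\nu'-\nu}$.

\begin{prop}\label{p:key}
If $\nu,\nu'\in E^+$ and $\nu'-\nu\in\La$, then
\begin{equation}\label{e:key}
P(\nu,\nu')\,P(\nu',\nu)=\cO^\nu .
\end{equation}
\end{prop}

\begin{proof}
The left-hand side is an ideal $\fa$ of $\cO^\nu$. Suppose first that
$\nu'-\nu=\pm\omega_i$. By \eqref{e:gr}, homogeneous elements of
$T_{\mp\omega_i}$ and $T_{\pm\omega_i}$ lift to the two factors, so
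$\gr\fa\supseteq T_{-\omega_i}T_{\omega_i}$. Hence
\[
\dim\cO^\nu/\fa=\dim R/\gr\fa\le d,
\]
and $\cO^\nu/\fa=0$ by Corollary \ref{c:small}(b).

If \eqref{e:key} holds for $(\nu,\nu')$ and for $(\nu',\nu'')$, then it
holds for $(\nu,\nu'')$, because
\[
P(\nu,\nu'')P(\nu'',\nu)\supseteq
P(\nu,\nu')\bigl[P(\nu',\nu'')P(\nu'',\nu')\bigr]P(\nu',\nu)=\cO^\nu .
\]
Finally, one can pass from $\nu$ to $\nu'$ by steps $\pm\omega_i$
without leaving $E^+$, by taking all the positive steps first.
\end{proof}

\subsection{}
Next we connect $\la$ with $E^+$. The proof below presents the
reflection functors of \cite{CBH} as isomorphisms between corner
algebras, which makes their effect on filtrations visible.

\begin{prop}\label{p:reflect}
There is an integer $\ell\ge1$ such that $\cO^\la\approx\cO^{\la'}$
whenever $\la,\la'\in E$ are regular and $\la'-\la\in\ell\La$.
\end{prop}

\begin{proof}
If $\Gamma$ is trivial then $\La=0$, so we may assume that $Q$ has no
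loops. Let $m_{ij}$ be the number of edges joining $i$ and $j$, and
define $r_i:E\to E$ by
\[
(r_i\nu)_i=-\nu_i,\qquad(r_i\nu)_j=\nu_j+m_{ij}\nu_i\quad(j\ne i).
\]
The $r_i$ generate the affine Weyl group. This group contains the
translations by the root lattice, which has finite index $\ell$ in the
weight lattice $\La$ \cite[Ch.~VI, \S\S1--2]{Bou}. So $\la'$ is obtained
from $\la$ by a sequence of the $r_i$.

We first note that if $f$ is a sum of distinct vertex idempotents, then
\begin{equation}\label{e:corner}
\Pi^\nu f\Pi^\nu=\Pi^\nu\quad\Longrightarrow\quad
\Pi^\nu\approx f\Pi^\nu f .
\end{equation}
The bimodules are $\Pi^\nu f$ and $f\Pi^\nu$. To see that their
filtrations are good, put $A=\gr\Pi^\nu$, which is Noetherian by
\S\ref{ss:classical}. The left $A$-module $Af$ is cyclic. It is
Noetherian as a right $fAf$-module, because each submodule $N$ is
recovered from the right ideal $NA$ as $NAf$. The case of $fA$ is
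symmetric.

By \eqref{e:corner} and Corollary \ref{c:small}(a), we have
$\cO^\la\approx\Pi^\la$ and $\cO^{\la'}\approx\Pi^{\la'}$. It remains to
show that $\Pi^\nu\approx\Pi^{r_i\nu}$ for all $\nu\in E$ and $i\in I$.
We may assume that $\nu_i\ne0$, since otherwise $r_i\nu=\nu$. The
substitution $(a,a^*)\mapsto(a^*,-a)$ shows that the filtered algebra
$\Pi^\nu$ does not depend on the orientation of $Q$. So we may also
assume that the arrows $a_1,\dots,a_s$ of $Q$ incident with $i$ all have
head $i$. Put $f=1-e_i$. The relation $\sum_ka_ka_k^*=\pm\nu_ie_i$ shows
that \eqref{e:corner} applies to $f$ in both $\Pi^\nu$ and
$\Pi^{r_i\nu}$. We claim that the two corners are isomorphic as
filtered algebras.

The algebra $f\,\bC\Qb\,f$ is the path algebra on the arrows of $\Qb$
not incident with $i$, together with the degree two elements
$\theta_{kl}=a_k^*a_l$. Let $\theta$ be the matrix $(\theta_{kl})$. A
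path can enter $i$ only along some $a_l$ and leave it only along some
$a_k^*$. Hence $f\Pi^\nu f$ is the quotient of $f\,\bC\Qb\,f$ by the
relations
\[
\theta^2=\nu_i\theta,\qquad
\sigma_j-\sum_{t(a_k)=j}\theta_{kk}=\nu_je_j\quad(j\ne i).
\]
The first is the relation at $i$, multiplied by $a_k^*$ on the left and
$a_l$ on the right. The second is the relation at $j$, with $\sigma_j$
collecting the terms that do not pass through $i$. The substitution
$\theta_{kk}\mapsto\theta_{kk}+\nu_ie_{t(a_k)}$, fixing all other
generators, turns these relations into
\[
\theta^2=-\nu_i\theta,\qquad
\sigma_j-\sum_{t(a_k)=j}\theta_{kk}=(\nu_j+m_{ij}\nu_i)e_j
\quad(j\ne i),
\]
which are the relations of $f\Pi^{r_i\nu}f$. The substitution and its
inverse preserve the filtration, so the claim follows.
\end{proof}

\subsection{}
We now prove Theorem \ref{t:main}. Put $\nu=\la+\xi$. By \eqref{e:gr}
we have $\gr B_{ij}=T_{(i-j)\chi}=S_{i-j}$, compatibly with products.
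This is property (2).

All the weights $\nu+n\chi$, $n\ge0$, lie in $E^+$. By Proposition
\ref{p:key}, the algebra $C=C(\nu,\chi)$ satisfies the hypotheses of
Proposition \ref{p:zalg}. This gives the last assertion of the theorem,
and quasi-inverse equivalences
\[
\Phi:\lmod{\cO^\nu}\longrightarrow\qgr{B},\qquad
\Theta:\qgr{B}\longrightarrow\lmod{\cO^\nu}.
\]
They are compatible with filtrations. Indeed, if $M$ has a good
filtration, then by \eqref{e:tensor} the module $\gr\Phi(M)$ is a
quotient of $\bigoplus_nS_n\otimes_R\gr M$, which is finitely generated
over $\widehat S$. Conversely, if $N$ has a good filtration, then each
$\gr N_n$ is finitely generated over $R$ by \S\ref{ss:invariants}. So is
$\gr(C_{0n}\otimes_{C_{nn}}N_n)$, being a quotient of
$T_{-n\chi}\otimes_R\gr N_n$.

It remains to replace $\nu$ by $\la$. The weight $\nu'=\la+\ell\xi$ lies
in $E^+$, so it is regular, and Proposition \ref{p:reflect} gives
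$\cO^\la\approx\cO^{\nu'}$. The bimodules $P(\nu',\nu)$ and
$P(\nu,\nu')$ are opposite components of $C(\nu,\xi)$, so they are
mutually inverse by Propositions \ref{p:key} and \ref{p:zalg}(a). Their
filtrations are good on both sides by Section \ref{s:holland}. Thus
\[
\cO^\la\approx\cO^{\nu'}\approx\cO^\nu ,
\]
and composing with $\Phi$ gives property (1). \qed

\end{document}
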